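\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tot}{\mathrm{tot}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Cumulants of polynomial statistics without dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normality criteria based on weighted dependency graphs require a bound on each
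joint cumulant of the underlying variables. We show that, for Bernoulli
variables, it is enough to control \emph{linear} statistics. If every cumulant
of the linear statistics of $n$ such variables is $O(n)$, uniformly over bounded
coefficients, then every local statistic with variance at least $n^\eps$ is
asymptotically normal. Nothing else is assumed about the joint law.
We also prove that polynomial statistics obey the same uniform bounds on
cumulants as in the independent case if and only if the generating polynomial of
the variables has a zero-free polydisc. Finally, we prove a normality criterion
of Janson--Mikhailov type, sensitive to sparsity, for all strongly Rayleigh
measures.

We give applications to determinantal point processes with no decay assumption,
random graphs, symmetric exclusion on arbitrary graphs, Markov chains, and the
Ising and monomer--dimer models.
\end{abstract}

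\maketitle

\section{Introduction}

\subsection{Background: weighted dependency graphs}
Many statistics of random discrete structures are polynomials in a family
$X=(X_i)_{i\in I}$ of Bernoulli variables:
\begin{equation}\label{eq:F}
F=\sum_{1\le |A|\le m}c_A X_A,\qquad X_A=\prod_{i\in A}X_i,\qquad c_A\in\RR .
\end{equation}
Subgraph counts, subword counts and energies of spin systems have this form.
When the $X_i$ are independent, dependency graphs give estimates of the type
\begin{equation}\label{eq:goal}
|\ka_r(F)|\le C_r\,R\,Q^{r-1}
\end{equation}
for the cumulants of $F$, where $R$ measures the size of the whole sum and $Q$
the size of the part involving a given variable. This leads to the normality
criteria of Janson \cite{Janson} and Mikhailov \cite{Mikhailov}.

F\'eray \cite{Feray} extended \eqref{eq:goal} to many dependent families. He
bounds each joint cumulant of the $X_i$ by the weight of a spanning tree in a
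\emph{weighted dependency graph}, and shows that such bounds pass to monomials.
The graph has to be found model by model, usually from a formula for joint
moments. Two directions are left open in \cite[Section 1.5]{Feray}: multilinear
statistics of determinantal processes, and \emph{uniform} bounds on cumulants,
that is, good control of $C_r$ as $r$ grows. Uniform bounds are what one needs
for speeds of convergence and moderate deviations.

The method also has an intrinsic limit, because it adds up absolute values of
joint cumulants. Take the determinantal measure with kernel
$(\mathrm{Id}+n^{-1/2}H)/2$, where $H$ is a symmetric Hadamard matrix of size
$n$. Each joint cumulant of three distinct variables equals $\pm n^{-3/2}/4$.
Their absolute values add up to order $n^{3/2}$, although we shall see that
\eqref{eq:goal} holds for this measure.

\subsection{Overview of our results}
We obtain \eqref{eq:goal} without estimating any individual joint cumulant. Set
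\begin{equation}\label{eq:RQ}
R=\sum_A|c_A|,\qquad Q=\max_{i\in I}\sum_{A\ni i}|c_A| .
\end{equation}
A \emph{local statistic} is a sum of uniformly bounded functions, each depending
on at most $m$ variables, such that each variable appears in a bounded number of
terms. Up to an additive constant, it has the form \eqref{eq:F} with $R=O(|I|)$
and $Q=O(1)$. The sets of variables need not be close in any geometric sense.

\subsubsection{A criterion involving only linear statistics}
Suppose that $|\ka_j(\sum_i a_iX_i)|\le C_jN$ for all $j$ and all coefficients
$a_i\in[-1,1]$. Theorem~\ref{thm:linear} states that, for every $\eps>0$ and
every polynomial \eqref{eq:F},
\[
|\ka_r(F)|\le C\,N^{\eps}\,R\,Q^{r-1},
\]
with $C$ depending only on $m,r,\eps$ and the sequence $(C_j)$. The law of $X$
is otherwise arbitrary. In particular, if $N$ is polynomial in $|I|$, every
local statistic whose variance is at least a positive power of $|I|$ is
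asymptotically normal.

\subsubsection{Uniform bounds}
Suppose that $\E\prod_i(1+z_iX_i)\ne0$ whenever all $|z_i|<\rho$, where
$\rho\le1$. Theorem~\ref{thm:uniform} gives
\[
|\ka_r(F)|\le (r-1)!\,\big(9m\rho^{-m}\big)^r\,R\,Q^{r-1}.
\]
This yields a Berry--Esseen bound of the classical order and Cram\'er-type
moderate deviations. It also gives asymptotic normality of local statistics as
soon as their standard deviation is much larger than $\log|I|$. The hypothesis
is necessary for bounds of this form (Corollary~\ref{cor:equiv}), and the power
$\rho^{-m}$ is optimal.

\subsubsection{Strongly Rayleigh measures}
The parameters \eqref{eq:RQ} are too crude when the probabilities $p_i=\E X_i$
are small. Writing $p^A=\prod_{i\in A}p_i$, the appropriate ones are then those
of Kim and Vu \cite{KimVu}:
\begin{equation}\label{eq:RQp}
R_p=\sum_A|c_A|\,p^A,\qquad
Q_p=\max_{B\neq\emptyset}\sum_{A\supseteq B}|c_A|\,p^{A\setminus B}.
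\end{equation}
Theorem~\ref{thm:SR} states that every strongly Rayleigh vector satisfies
\[
|\ka_r(F)|\le(44m)^{mr}\,(r!)^m\,R_p\,Q_p^{\,r-1}.
\]
The right-hand side depends only on the marginals, and the exponent of $r!$
cannot be lowered even for independent variables. Strongly Rayleigh measures
include Hermitian determinantal measures, weighted spanning trees, the random
graph $G(n,M)$ and symmetric exclusion processes. We also obtain Poisson and
normal limits for counts of rare patterns, with no variance computation
(Corollary~\ref{cor:Poisson}).

\subsubsection{Applications}
In Section~\ref{sec:appl} we bound the cumulants of $U$-statistics of all
Hermitian determinantal point processes. We also give uniform bounds for three
of the five models of \cite{Feray}: $G(n,M)$, the exclusion process and Markov
chains. The Ising and monomer--dimer models are treated on arbitrary graphs.

\subsection{Earlier work and methods}
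For \emph{linear} statistics, the link between zeros and normality is well
developed. We refer to Lebowitz, Pittel, Ruelle and Speer \cite{LPRS}, Ghosh,
Liggett and Pemantle \cite{GLP}, Michelen and Sahasrabudhe \cite{MS}, and Dinh,
Ghosh, Tran and Tran \cite{DGTT}. The determinantal case is due to Soshnikov
\cite{Soshnikov}.

The general cumulant bounds for \emph{nonlinear} statistics that we know of
assume absolute summability of joint cumulants or fast decay of correlations;
see \cite{Feray,BYY,BYY2,Fenzl,RVY} and \cite[Lemma C.2]{MZ}. Particular
determinantal kernels have been handled by direct computation, as in
\cite{FGY}. For general strongly Rayleigh measures, Pemantle and Peres \cite{PP}
proved concentration of Lipschitz functions. Uniform weighted dependency graphs
were introduced by F\'eray, M\'eliot and Nikeghbali \cite{FMN}, who applied them
to the Ising magnetization and to linear statistics of Markov chains.

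Our proofs have three ingredients.
\begin{enumerate}
\item Asano contraction \cite{Asano} reduces a zero-free law to product laws
with complex parameters, to which a cluster expansion applies. Both tools are
classical, and the use of contractions to control zeros under a change of
interaction goes back to Ruelle \cite{Ruelle}. See also \cite{Hinkkanen,WBGL}.
\item The identity $X_i^2=X_i$ forces crude bounds on cumulants to improve
themselves. We use this to build a complex-valued zero-free law with the same
low-order moments as $X$.
\item For sparse statistics we use a barrier argument, inspired by that of
Marcus, Spielman and Srivastava \cite{MSS}; see \cite{AOG} for its use with
strongly Rayleigh measures. We need complex coefficients and differential
operators of any order, so we replace their convexity argument by the
Schwarz--Pick lemma.
\end{enumerate}

\subsection{Future work}
As in \cite{Feray}, our criteria generally leave a lower bound on the variance
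to be supplied. We do not know whether, for local statistics of strongly
Rayleigh measures, the condition $\sigma\gg\log|I|$ can be weakened to
$\sigma\to\infty$. Uniform permutations and pair partitions are sparse but not
strongly Rayleigh, and our results do not recover the theorems of \cite{Feray}
on these two models.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the limit theorems that we
use. Sections~\ref{sec:zerofree}, \ref{sec:linear} and \ref{sec:SR} prove the
three main results, and Section~\ref{sec:appl} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The index set $I$ is finite. We write $z^A=\prod_{i\in A}z_i$ and
$\partial^A=\prod_{i\in A}\partial_i$. A polynomial is \emph{multi-affine} if it
has degree at most one in each variable. Each function on $\{0,1\}^I$ is
represented by a unique multi-affine polynomial. We denote by $D(\rho)$ the open
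polydisc $\{z:|z_i|<\rho\text{ for all }i\}$ and by $\overline D(\rho)$ its
closure.

The letter $F$ always denotes a polynomial \eqref{eq:F} with variance
$\sigma^2>0$, and $\widetilde F=(F-\E F)/\sigma$. Note that $1\le R/Q\le|I|$. We
write $\N$ for a standard normal variable and $\dK$ for the Kolmogorov distance.

\subsection{From cumulants to limit theorems}
We use the following known results.

\begin{theorem}\label{thm:known}
Let $W$ and $W_n$ be bounded random variables with mean $0$ and variance $1$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1]{Janson} If there is an $s$ such that
$\ka_r(W_n)\to0$ for each $r\ge s$, then $W_n\to\N$ in distribution.
\item[(b)] \cite[Chapter 2]{SS}, \cite[Section 2]{DJS} Suppose that
$|\ka_r(W)|\le (r!)^{1+\gamma}/\Delta^{r-2}$ for all $r\ge3$, where
$\gamma\ge0$. Put $\Delta_*=\Delta^{1/(1+2\gamma)}$. Then
$\dK(W,\N)=O(1/\Delta_*)$ and, for $0\le x\le c\Delta_*$,
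\begin{equation}\label{eq:Cramer}
\frac{\PP(W\ge x)}{\PP(\N\ge x)}
=e^{O(x^3/\Delta_*)}\Big(1+O\Big(\frac{1+x}{\Delta_*}\Big)\Big).
\end{equation}
The constant $c>0$ and the implied constants depend only on $\gamma$.
\item[(c)] \cite[Section 2]{DGTT} Suppose that $0<|\E e^{tW}|\le e^M$ for all
complex $|t|\le T$, where $M\ge1$. Then $\dK(W,\N)\le C(1+\log M)/T$ for an
absolute constant $C$.
\end{enumerate}
\end{theorem}

\subsection{Real and complex coefficients}
The next lemma is a form of an inequality of Visser \cite{Visser}.

\begin{lemma}\label{lem:Visser}
If a homogeneous polynomial $P$ of degree $j$ is bounded by $M$ on $[-1,1]^I$,
then it is bounded by $2^jM$ on $\overline D(1)$.
\end{lemma}
\begin{proof}
For $z\in\overline D(1)$, the function
$\theta\mapsto P(\Re(e^{\mathrm i\theta}z))$ is bounded by $M$. Its Fourier
coefficient of order $j$ is $2^{-j}P(z)$.
\end{proof}

\section{Zero-free vectors}\label{sec:zerofree}

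\begin{definition}
Let $0<\rho\le1$. The vector $X$ is \emph{$\rho$-zero-free} if the polynomial
\[
Z(z)=\E\prod_{i\in I}(1+z_iX_i)=\sum_{S\subseteq I}\E[X_S]\,z^S
\]
has no zero in $D(\rho)$.
\end{definition}

Lemma~\ref{lem:Asano} and Theorem~\ref{thm:uniform} below do not use positivity.
They hold when $\E$ is any complex linear functional on functions of
$X\in\{0,1\}^I$ with $\E1=1$, cumulants being defined as the derivatives at $0$
of $\log\E e^{tF}$. We need this generality in Section~\ref{sec:linear}.

\subsection{Reduction to product laws}
The first lemma is the classical contraction argument.

\begin{lemma}\label{lem:Asano}
Let $X$ be $\rho$-zero-free and let $\Phi$ be a multi-affine polynomial with no
zero in $\overline D(1/\rho)$. Then $\E\Phi(X)\ne0$.
\end{lemma}
\begin{proof}
By compactness, there is $\rho'<\rho$ such that $Z(\rho'z)\Phi(x/\rho')$ does
not vanish for $z,x\in\overline D(1)$.

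Suppose that $a+bz_i+cx_i+dz_ix_i\neq0$ for $|z_i|,|x_i|\le1$. Then the
polynomial $a+(b+c)\zeta+d\zeta^2$ has no root in the closed unit disc, so
$|d|<|a|$ and $a+d\ne0$. Thus replacing $a+bz_i+cx_i+dz_ix_i$ by $a+d$ preserves
non-vanishing on the closed unit polydisc of the remaining variables. Doing this
for every $i$ leaves the number
$\sum_S\E[X_S]\cdot[x^S]\Phi=\E\Phi(X)$.
\end{proof}

Fix $x\in\overline D(1/\rho)$. For a function $G$ on $\{0,1\}^I$, let
$\langle G\rangle$ be the value at $x$ of the multi-affine polynomial
representing $G$. Then $\langle X_S\rangle=x^S$, and
$\langle GG'\rangle=\langle G\rangle\langle G'\rangle$ when $G$ and $G'$ depend
on disjoint sets of variables. So $\langle\cdot\rangle$ behaves as an
expectation for independent variables. We estimate it by an induction that is
standard for polymer models \cite{GK,Dobrushin}.

\begin{lemma}\label{lem:product}
Put $\theta=e^{1/m}/\rho$. Let $(w_A)_{1\le|A|\le m}$ be complex numbers such
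that $\eps_A=|w_A|\theta^{|A|}$ satisfies $\sum_{A\ni i}\eps_A\le 1/(3m)$ for
all $i$. For a family $J$ of such sets $A$, let
$\Pi_J=\prod_{A\in J}(1+w_AX_A)$. Then
\[
\langle\Pi_J\rangle\ne0\qquad\text{and}\qquad
|\langle X_S\Pi_J\rangle|\le\theta^{|S|}\,|\langle\Pi_J\rangle|
\quad\text{for all }S\subseteq I.
\]
\end{lemma}
\begin{proof}
We use induction on $|J|$, the empty family being trivial. For $J_1\subsetneq J$
and $A\in J\setminus J_1$, the induction hypothesis gives
\begin{equation}\label{eq:addone}
|\langle\Pi_{J_1\cup\{A\}}\rangle|\ge(1-\eps_A)\,|\langle\Pi_{J_1}\rangle|.
\end{equation}
In particular $\langle\Pi_J\rangle\ne0$.

Fix $S$. Let $J''$ consist of the sets of $J$ that meet $S$, and let
$J'=J\setminus J''$. If $J''$ is empty, then
$\langle X_S\Pi_J\rangle=x^S\langle\Pi_J\rangle$ and we are done. Otherwise,
expanding $\Pi_{J''}$ gives
\[
\langle X_S\Pi_J\rangle=x^S\sum_{L\subseteq J''}\Big(\prod_{A\in L}w_A\Big)
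\big\langle X_{(\bigcup L)\setminus S}\,\Pi_{J'}\big\rangle .
\]
We apply the induction hypothesis to $J'$, and then \eqref{eq:addone}:
\[
|\langle X_S\Pi_J\rangle|
\le\rho^{-|S|}\prod_{A\in J''}(1+\eps_A)\,|\langle\Pi_{J'}\rangle|
\le\rho^{-|S|}\prod_{A\in J''}\frac{1+\eps_A}{1-\eps_A}\,|\langle\Pi_J\rangle| .
\]
Since $\eps_A\le1/3$, the last product is at most
$\exp(3\sum_{A\in J''}\eps_A)\le e^{|S|/m}$.
\end{proof}

\subsection{Uniform bounds on cumulants}

\begin{theorem}\label{thm:uniform}
Let $X$ be $\rho$-zero-free and set $t_0=\rho^m/(9mQ)$. For all complex
$|t|\le t_0$,
\[
\E e^{tF}\ne0\qquad\text{and}\qquad
\Big|\frac{d}{dt}\log\E e^{tF}\Big|\le e\rho^{-m}R .
\]
Consequently, for all $r\ge1$,
\[
|\ka_r(F)|\le(r-1)!\,\big(9m\rho^{-m}\big)^r\,R\,Q^{r-1}.
\]
\end{theorem}
\begin{proof}
We have $e^{tF}=\prod_A(1+w_AX_A)$ with $w_A=e^{tc_A}-1$. As $|tc_A|\le1/9$, we
have $|w_A|\le1.06\,|tc_A|$. Moreover $\theta^{|A|}\le e\rho^{-m}$. Therefore
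\[
\sum_{A\ni i}\eps_A\le\frac{1.06\,e}{9m}<\frac1{3m},
\]
and Lemma~\ref{lem:product} applies at every $x\in\overline D(1/\rho)$. It shows
that $\langle e^{tF}\rangle\neq0$, and that
$\langle(y-X_A)e^{tF}\rangle\ne0$ for all complex $y$ with $|y|>e\rho^{-m}$.

By Lemma~\ref{lem:Asano}, the same holds with $\E$ in place of
$\langle\cdot\rangle$. Hence $\E e^{tF}\neq0$ and
$|\E[X_Ae^{tF}]|\le e\rho^{-m}|\E e^{tF}|$. Multiplying by $|c_A|$ and summing
bounds the logarithmic derivative. Cauchy's inequality then gives
$|\ka_r(F)|\le(r-1)!\,e\rho^{-m}R\,t_0^{1-r}$.
\end{proof}

\begin{corollary}\label{cor:BE}
Let $X$ be a $\rho$-zero-free random vector and put $K=9m\rho^{-m}$. There is an
absolute constant $C$ such that
\[
\dK(\widetilde F,\N)\le
C\min\Big(\frac{K^3RQ^2}{\sigma^3},\ \frac{KQ\,(1+\log(R/Q))}{\sigma}\Big).
\]
Moreover $\widetilde F$ satisfies \eqref{eq:Cramer} with
$\Delta_*=\sigma^3/(K^3RQ^2)$.
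\end{corollary}
\begin{proof}
The case $r=2$ of Theorem~\ref{thm:uniform} shows that $K^2RQ/\sigma^2\ge1$. So,
for $r\ge3$,
\[
|\ka_r(\widetilde F)|\le
r!\,\frac{K^2RQ}{\sigma^2}\Big(\frac{KQ}{\sigma}\Big)^{r-2}
\le r!\,\Big(\frac{K^3RQ^2}{\sigma^3}\Big)^{r-2},
\]
and Theorem~\ref{thm:known}(b) applies with $\gamma=0$. Next, for $|t|\le t_0$
we have $|\log\E e^{t(F-\E F)}|\le2e\rho^{-m}Rt_0\le R/Q$. The second bound
follows from Theorem~\ref{thm:known}(c) with $T=\sigma t_0$.
\end{proof}

\subsection{A characterization}

\begin{corollary}\label{cor:equiv}
For any collection of Bernoulli vectors, of arbitrary lengths, the following are
equivalent.
\begin{enumerate}
\item There is $\rho>0$ such that all the vectors are $\rho$-zero-free.
\item For each $m$ there is $K$ such that $|\ka_r(F)|\le r!\,K^rRQ^{r-1}$ for
all the vectors, all $F$ of degree at most $m$, and all $r$.
\item There is $K$ such that each vector satisfies
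$|\ka_r(\sum_ia_iX_i)|\le r!\,NK^r$ for all $r$ and all $a\in[-1,1]^I$, with
some finite $N$ that may depend on the vector.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:uniform} shows that (1) implies (2), and (2) implies (3) with
$N=|I|$. Assume (3). By Lemma~\ref{lem:Visser}, the expansion of
$\log\E\exp(\sum_ih_iX_i)$ into homogeneous polynomials converges locally
uniformly on $D(1/(2K))$. Hence $\E\exp(\sum_ih_iX_i)$ has no zero there.
Substituting $h_i=\log(1+z_i)$ gives (1) with $\rho=1/(2K+1)$.
\end{proof}

\begin{remark}
A uniform weighted dependency graph in the sense of \cite{FMN}, with bounded
weighted degree, gives condition (3). For Bernoulli variables, the resulting
uniform bounds therefore extend from sums to all polynomials.
\end{remark}

\begin{remark}\label{rk:sharp}
The power $\rho^{m}$ in $t_0$ is optimal. Take $B$ blocks of $m$ signs
$s_i=2X_i-1$, uniformly distributed subject to all block products being equal.
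With $w_i=z_i/(2+z_i)$,
\[
Z(z)=\prod_i\Big(1+\frac{z_i}2\Big)\cdot
\frac12\Big(\prod_{\text{blocks }b}(1+w^b)+\prod_{\text{blocks }b}(1-w^b)\Big).
\]
For $\rho=B^{-1/m}$ and $z\in D(\rho)$, the second factor differs from $1$ by at
most $\cosh(1)-1<1$. So $X$ is $\rho$-zero-free. The sum of the block products
has $Q\le3^m$, and its Laplace transform $\cosh(Bt)$ vanishes at
$t=\mathrm i\pi\rho^m/2$.
\end{remark}

\section{A normality criterion involving only linear statistics}\label{sec:linear}

We now drop all assumptions on how the bounds grow with the order of the
cumulant. There may then be no useful zero-free polydisc, and we construct a
substitute.

\subsection{Multi-affine parts}
The \emph{multi-affine part} of a power series is obtained by deleting all
monomials divisible by the square of a variable.

\begin{lemma}\label{lem:MAP}
Let $f$ be holomorphic and non-vanishing on $D(\eta)$, with
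$|\partial_if|\le|f|/\eta$ there for all $i$. Then the multi-affine part of $f$
has no zero in $D(\eta/3)$.
\end{lemma}
\begin{proof}
We may assume that $\eta=1$ and $I=\{1,\dots,n\}$. Set $f_0=f$ and
\[
f_j=f_{j-1}|_{z_j=0}+z_j\,(\partial_jf_{j-1})|_{z_j=0},
\]
so that $f_n$ is the multi-affine part of $f$. Let $D_j$ be the domain where
$|z_i|<1/3$ for $i\le j$ and $|z_i|<1$ for $i>j$. We show by induction that, on
$D_j$, we have $f_j\ne0$ and $|\partial_kf_j|\le|f_j|$ for all $k>j$.

Let $P$ be either $f_{j-1}$, or $f_{j-1}+s\,\partial_kf_{j-1}$ with $k>j$ and
$|s|<1$. By the induction hypothesis, $P/f_{j-1}$ has positive real part on
$D_{j-1}$. Consider it as a function of $z_j$ in the unit disc. By the Schwarz
lemma, its logarithmic derivative at $0$ has modulus at most $2$. Since
$|\partial_jf_{j-1}|\le|f_{j-1}|$, we get $|\partial_jP|\le3|P|$ at $z_j=0$.

Thus $P|_{z_j=0}+z_j(\partial_jP)|_{z_j=0}$ has no zero in $D_j$. This function
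is $f_j$ or $f_j+s\,\partial_kf_j$, respectively. As $s$ is arbitrary in the
unit disc, the induction is complete.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:linear}
Let $X$ be any Bernoulli vector. Suppose that there are $N,K\ge1$ and a sequence
$(C_j)_{j\ge1}$ such that
\begin{equation}\label{eq:hyp}
\Big|\ka_j\Big(\sum_{i\in I}a_iX_i\Big)\Big|\le C_j\,N\,K^j
\qquad\text{for all }j\ge1\text{ and }a\in[-1,1]^I .
\end{equation}
Then, for all $m,r\ge1$ and $\eps>0$, every polynomial \eqref{eq:F} satisfies
\[
|\ka_r(F)|\le C\,N^\eps K^{mr}\,R\,Q^{r-1},
\]
where $C$ depends only on $m$, $r$, $\eps$ and $(C_j)$.
\end{theorem}
\begin{proof}
Fix an integer $k\ge\max(2,mr,2mr/\eps)$. Below, $C$ and $c$ denote positive
constants depending only on $k,C_1,\dots,C_k$. Let
$\psi(h)=\log\E\exp(\sum_ih_iX_i)$, and let $\psi_k$ be its Taylor polynomial of
degree $k$ at $0$. By \eqref{eq:hyp} and Lemma~\ref{lem:Visser}, we have
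$|\psi_k|\le CN$ on $\overline D(1/K)$.

\emph{Step 1: a bound on the gradient.}
Fix $i$ and put $y=\partial_i\psi_k$. We use Bernstein's inequality: if a
polynomial of degree at most $k$ is bounded by $M$ on $\overline D(\delta)$, its
first partial derivatives are bounded by $kM/\delta$ there. It shows that
\[
\mathcal E=y^2-y+\partial_iy
\]
is bounded by $CN^2K^2$ on $\overline D(1/K)$.

Since $X_i^2=X_i$, we have
$\partial_i^2\psi=\partial_i\psi-(\partial_i\psi)^2$. Therefore $\mathcal E$ has
no term of degree less than $k-1$. Set $s=N^{-2/(k+1)}$ and $\delta=s/K\le1$.
The Schwarz lemma, applied on complex lines through $0$, gives
\[
|\mathcal E|\le CN^2K^2s^{k-1}=C\delta^{-2}\qquad\text{on }\overline D(\delta).
\]
Let $M$ be the maximum of $|y|$ on $\overline D(\delta)$. Bernstein's inequality
now yields $M^2\le M+kM/\delta+C\delta^{-2}$, whence $M\le C/\delta$.

\emph{Step 2: a zero-free substitute.}
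On $D(\delta/2)$, define
$f(z)=\exp\psi_k\big((\log(1+z_i))_{i\in I}\big)$. Step~1 gives
$|\partial_if|\le C|f|/\delta$ for all $i$. By Lemma~\ref{lem:MAP}, the
multi-affine part $Z^*$ of $f$ has no zero in $D(\rho)$, where
$\rho=c\delta\le1$. Moreover $f$ agrees with $Z$ up to total degree $k$, and
hence so does $Z^*$.

Define a linear functional by $\E^*[X_S]=[z^S]Z^*$. It satisfies $\E^*1=1$ and
is $\rho$-zero-free. It also agrees with $\E$ on polynomials of degree at most
$k$. Since $mr\le k$, the $r$-th cumulant of $F$ is the same under $\E$ and
$\E^*$. Applying Theorem~\ref{thm:uniform} to $\E^*$, we get
\[
|\ka_r(F)|\le(r-1)!\,(9m)^r\,c^{-mr}\,N^{2mr/(k+1)}K^{mr}\,R\,Q^{r-1}.
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:criterion}
For each $n$, let $X^{(n)}$ satisfy \eqref{eq:hyp} with parameters $N_n,K_n$ and
a sequence $(C_j)$ independent of $n$. Let $F_n$ be a polynomial in $X^{(n)}$ of
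degree at most $m$, with parameters $R_n,Q_n,\sigma_n$. If, for some integer
$s\ge1$,
\[
\Big(\frac{N_nR_n}{Q_n}\Big)^{1/s}\,\frac{K_n^m\,Q_n}{\sigma_n}\longrightarrow0,
\]
then $\widetilde F_n\to\N$ in distribution.
\end{corollary}
\begin{proof}
Take $\eps=1$ in Theorem~\ref{thm:linear}. For $r\ge s$, since
$N_nR_n/Q_n\ge1$, the cumulant $\ka_r(\widetilde F_n)$ is bounded by a constant
times the $r$-th power of the displayed quantity. We conclude with
Theorem~\ref{thm:known}(a).
\end{proof}

\begin{remark}
Suppose that $X$ has a weighted dependency graph in the sense of \cite{Feray},
with $\Psi\equiv1$ and weighted degrees at most $\Delta-1$. Then \eqref{eq:hyp}
holds with $N=|I|$ and $K=\Delta$. For bounded $\Delta$, the corollary thus
needs only a consequence of the existence of the graph. For growing $\Delta$,
the graph gives a better bound, with $\Delta$ in place of $K^m$. Under
\eqref{eq:hyp} alone, the example of Remark~\ref{rk:sharp} shows that the power
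$K^m$ is needed.
\end{remark}

\section{Strongly Rayleigh vectors}\label{sec:SR}

\subsection{Background}
A polynomial is \emph{stable} if it does not vanish when all its variables have
positive imaginary part. Following Borcea, Br\"and\'en and Liggett \cite{BBL},
the vector $X$ is \emph{strongly Rayleigh} if $g(z)=\E\prod_iz_i^{X_i}$ is
stable. We discard the variables with $p_i=0$.

\begin{lemma}\label{lem:start}
Let $X$ be strongly Rayleigh. Then $g(z)\ne0$ if all $\Re z_i>0$; in particular
$X$ is $1$-zero-free. Moreover, if all $\Re z_i>1/2$, then
$|\partial_kg(z)|\le2p_k|g(z)|$ for every $k$.
\end{lemma}
\begin{proof}
Let $h(z_0,z)=z_0^{\deg g}g(z/z_0)$. We use two known facts. First, the
homogenization of a stable polynomial with nonnegative coefficients is stable
\cite[Theorem 4.5]{BBL}. So $h$ is hyperbolic with respect to the all-ones
vector $\one$. Second, by G\aa rding's theorem \cite{Garding}, the connected
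component $\Gamma$ of $\one$ in the real set $\{h\ne0\}$ is an open convex cone,
and $h(w)\ne0$ whenever $\Re w\in\Gamma$.

The cone $\Gamma$ contains the open positive orthant, which proves the first
claim. It also contains $\one-se_k$ for $0\le s<1/p_k$, because
$h(\one-se_k)=1-sp_k$. Suppose that all $\Re z_i>1/2$ and that $s$ is complex
with $|s|<1/(2p_k)$. The real part of $(1,z-se_k)$ is the sum of
$\frac12(\one-2|s|e_k)$ and a nonnegative vector, so it lies in $\Gamma$. Hence
$g(z)-s\,\partial_kg(z)\ne0$ for all such $s$, which is the second claim.
\end{proof}

\subsection{A complex barrier argument}
Fix positive numbers $(q_i)_{i\in I}$. For $b\in\RR^I$, let
$H_b=\{z:\Re z_i>b_i\text{ for all }i\}$. Let $\mathcal C(b)$ be the set of
complex multi-affine polynomials $f$ such that, on $H_b$,
\[
f\ne0\qquad\text{and}\qquad|\partial_kf|\le q_k|f|\quad\text{for all }k .
\]
Equivalently, $f+s\,\partial_kf$ has no zero in $H_b$ for all $k$ and all
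complex $|s|<1/q_k$. The next lemma shows that a differential operator can be
absorbed by moving the barrier $b$, with no change in the $q_k$.

\begin{lemma}\label{lem:barrier}
Let $f\in\mathcal C(b)$, let $A\subseteq I$ be nonempty, and put
$v=\sum_{i\in A}e_i/q_i$.
\begin{enumerate}
\item We have $|\partial^Af|\le2^{|A|}q^A|f|$ on $H_b$.
\item If $u$ is complex and $\beta>2^{|A|}q^A|u|$, then
$(1+u\,\partial^A)f\in\mathcal C(b+\beta v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be multi-affine with no zero in $H_b$, and let $z\in H_b$. The
polynomial $\zeta\mapsto P(z+v+\zeta v)$ has degree at most $|A|$ and no root in
the closed unit disc. Its coefficient of $\zeta^{|A|}$ is $\partial^AP(z)/q^A$.
Hence
\begin{equation}\label{eq:top}
|\partial^AP(z)|\le q^A\,|P(z+v)| .
\end{equation}
Next, $f(w+e_i/q_i)=f(w)+\partial_if(w)/q_i$ has modulus at most $2|f(w)|$ for
$w\in H_b$. Therefore
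\begin{equation}\label{eq:double}
|f(z+v)|\le2^{|A|}\,|f(z)| .
\end{equation}
These two inequalities prove (1).

Now take $P=f+s\,\partial_kf$ with $|s|<1/q_k$, so that $P/f$ has positive real
part on $H_b$. Let $\eta>0$ and $z\in H_{b+\eta v}$. The function
\[
\phi(\zeta)=(P/f)\big(z+(\zeta-\eta)v\big)
\]
maps the right half-plane into itself. The Schwarz--Pick lemma gives
$|\phi'(x)|\le|\phi(x)|/x$ for real $x>0$. Integrating, we get
$|\phi(1+\eta)|\le\frac{1+\eta}\eta|\phi(\eta)|$. With \eqref{eq:top} and
\eqref{eq:double}, this yields
\[
|\partial^AP(z)|\le2^{|A|}q^A\,\frac{1+\eta}{\eta}\,|P(z)| .
\]
So, if $2^{|A|}q^A|u'|<\eta/(1+\eta)$, then $(1+u'\partial^A)P$ has no zero in
$H_{b+\eta v}$. The operator $1+u'\partial^A$ commutes with $\partial_k$, and
$k$ and $s$ are arbitrary. Hence
$(1+u'\partial^A)f\in\mathcal C(b+\eta v)$.

We apply this $n$ times with $u'=u/n$ and $\eta=\beta/n$, which is allowed for
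large $n$. Since $(\partial^A)^2$ vanishes on multi-affine polynomials, the
operator $(1+u'\partial^A)^n$ acts as $1+u\,\partial^A$. This proves (2).
\end{proof}

Given complex numbers $u=(u_S)$ indexed by the nonempty subsets of $I$, define
\[
\Xi(u)=\sum_{\{S_1,\dots,S_l\}}u_{S_1}\cdots u_{S_l}\,
\E\big[X_{S_1\cup\dots\cup S_l}\big].
\]
The sum runs over all collections of pairwise disjoint nonempty sets, including
the empty collection. This is the averaged partition function of a polymer model
confined to the random set $\{i:X_i=1\}$. We put
\[
\|u\|_{\loc}=\max_i\sum_{S\ni i}4^{|S|}|u_S|\,p^{S\setminus\{i\}},\qquad
\|u\|_{\tot}=\sum_S4^{|S|}|u_S|\,p^S .
\]

\begin{proposition}\label{prop:polymer}
Let $X$ be strongly Rayleigh. On the convex set $\{\|u\|_{\loc}<1\}$, the
function $\Xi$ does not vanish, and
$|\partial\log\Xi/\partial u_S|\le4^{|S|}p^S$ for all $S$. In particular, the
logarithm that vanishes at $u=0$ satisfies $|\log\Xi(u)|\le\|u\|_{\tot}$.
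\end{proposition}
\begin{proof}
Let $f=\prod_S(1+u_S\partial^S)g$. Since $g$ is multi-affine, we have
$\Xi(u)=f(\one)$ and $\partial\Xi/\partial u_S=\partial^Sf(\one)$.

Take $q_i=2p_i$. By Lemma~\ref{lem:start}, $g\in\mathcal C(\frac12\one)$. We
apply Lemma~\ref{lem:barrier}(2) once for each $S$. The total displacement of
the $i$-th coordinate of the barrier can be taken arbitrarily close to
\[
\sum_{S\ni i}2^{|S|}|u_S|\,q^{S\setminus\{i\}}\le\tfrac12\|u\|_{\loc}<\tfrac12 .
\]
Thus $f\in\mathcal C(b)$ for some $b$ with $\one\in H_b$, and $f(\one)\neq0$.
Lemma~\ref{lem:barrier}(1) bounds the derivatives. Integrating along the segment
from $0$ to $u$ gives the last claim.
\end{proof}

\subsection{Bounds on cumulants}
Call a tuple $(A_1,\dots,A_k)$ of sets \emph{connected} if its intersection
graph is connected. For $k\ge1$, define $u_k=(u_{k,S})_S$ by
\[
u_{k,S}=\frac1{k!}
\sum_{\substack{(A_1,\dots,A_k)\text{ connected}\\A_1\cup\dots\cup A_k=S}}
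c_{A_1}\cdots c_{A_k}.
\]
Expand $e^{tF}$ and split each tuple into its connected components, whose unions
are disjoint. The exponential formula gives
$\E e^{tF}=\Xi(\sum_{k\ge1}t^ku_k)$ as power series in $t$. Hence, for each $r$,
\begin{equation}\label{eq:trunc}
\log\E e^{tF}=\log\Xi\big(u(t)\big)+O(t^{r+1}),
\qquad\text{where }u(t)=\sum_{k=1}^rt^ku_k .
\end{equation}

\begin{lemma}\label{lem:patterns}
For all $k\ge1$,
\[
\|u_k\|_{\loc}\le\frac{(8mk)^{mk}}{k!}\,Q_p^{\,k},\qquad
\|u_k\|_{\tot}\le\frac{(8mk)^{mk}}{k!}\,R_p\,Q_p^{\,k-1}.
\]
\end{lemma}
\begin{proof}
Order $I$ linearly. Given a tuple $(A_1,\dots,A_k)$, put the $l$-th smallest
element of $A_j$ in slot $(j,l)$, for $l\le m$. The slot stays empty if
$l>|A_j|$. The \emph{pattern} of the tuple records which slots are empty and
which slots hold equal elements. For the first inequality, it also records which
slots hold the distinguished element $i$. A pattern is described by a map from
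the $mk$ slots to $\{0,1,\dots,mk\}$, so there are at most $(2mk)^{mk}$
patterns.

Fix the pattern of a connected tuple. We can renumber the sets, in a way that
depends only on the pattern, so that each of them after the first meets an
earlier one. For the first inequality, we also require $i\in A_1$. Once
$A_1,\dots,A_{j-1}$ are chosen, the pattern determines the nonempty set
$B_j=A_j\cap(A_1\cup\dots\cup A_{j-1})$. The union $S$ of the tuple satisfies
\[
p^S=p^{A_1}\prod_{j\ge2}p^{A_j\setminus B_j}.
\]
Summing successively over $A_k,\dots,A_2$ gives a factor at most $Q_p$ each
time. The sum over $A_1$ gives at most $Q_p$ in the first inequality and at most
$R_p$ in the second. Finally, $4^{|S|}\le4^{mk}$.
\end{proof}

\begin{theorem}\label{thm:SR}
For every strongly Rayleigh vector, every polynomial \eqref{eq:F} and every
$r\ge1$,
\[
|\ka_r(F)|\le(44m)^{mr}\,(r!)^m\,R_p\,Q_p^{\,r-1}.
\]
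\end{theorem}
\begin{proof}
Put $\Lambda=e(8m)^mr^{m-1}$. Since $k!\ge(k/e)^k$, we have
$(8mk)^{mk}/k!\le\Lambda^k$ for $k\le r$. For $|t|\le1/(2\Lambda Q_p)$,
Lemma~\ref{lem:patterns} then gives
\[
\|u(t)\|_{\loc}\le\sum_{k=1}^r2^{-k}<1,\qquad\|u(t)\|_{\tot}\le R_p/Q_p .
\]
By Proposition~\ref{prop:polymer}, $\log\Xi(u(t))$ is holomorphic on this disc
and bounded by $R_p/Q_p$. By \eqref{eq:trunc} and Cauchy's inequality,
\[
|\ka_r(F)|\le r!\,(2\Lambda)^r\,R_p\,Q_p^{\,r-1}.
\]
It remains to note that $r^r\le e^rr!$ gives
$\Lambda^r\le(8em)^{mr}(r!)^{m-1}$, and that $16e<44$.
\end{proof}

\begin{corollary}\label{cor:SR}
Consider a sequence of polynomials of degree at most $m$ in strongly Rayleigh
vectors. If, for some integer $s\ge3$,
\[
\Big(\frac{R_p}{Q_p}\Big)^{1/s}\,\frac{Q_p}{\sigma}\longrightarrow0,
\]
then $\widetilde F\to\N$ in distribution. Moreover, the conclusions of
Theorem~\ref{thm:known}(b) hold for $\widetilde F$ with $\gamma=m-1$ and
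$\Delta=c_m\sigma^3/(R_pQ_p^2)$, where $c_m>0$ depends only on $m$.
\end{corollary}
\begin{proof}
The case $r=2$ of Theorem~\ref{thm:SR} shows that $R_pQ_p/\sigma^2$ is bounded
below by a positive constant depending on $m$. The hypothesis says that
$(R_pQ_p/\sigma^2)(Q_p/\sigma)^{s-2}\to0$, so $Q_p/\sigma\to0$. Hence
$\ka_r(\widetilde F)\to0$ for all $r\ge s$, and Theorem~\ref{thm:known}(a)
applies. The second statement follows by the computation in the proof of
Corollary~\ref{cor:BE}.
\end{proof}

\begin{remark}
For $m\ge2$, the exponent of $r!$ in Theorem~\ref{thm:SR} is optimal. Take $n$
independent variables with $p_i=1/n$, and all $c_A=1$ for $|A|=m$. Then
$R_p,Q_p\le1$, and $F$ converges to $\binom Ym$ with $Y$ Poisson of mean $1$.
The moments of this limit are not bounded by $C^r(r!)^\gamma$ for any
$\gamma<m$.
\end{remark}

\subsection{Rare patterns}
Let $\mathcal H$ be a family of $m$-element subsets of $I$, with $m\ge2$. Let
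$F=\sum_{A\in\mathcal H}X_A$ and
\[
\eps=\max_{0<|B|<m}\ \sum_{A\in\mathcal H,\ A\supseteq B}p^{A\setminus B}.
\]

\begin{corollary}\label{cor:Poisson}
If $X$ is strongly Rayleigh and $\eps\le1$, then
$|\ka_r(F)-\E F|\le C_{m,r}\,\eps R_p$ for all $r$. Consider a sequence of such
counts with $\eps R_p=o(\E F)$. If $\E F\to\lambda\in(0,\infty)$, then $F$
converges in distribution to a Poisson variable of mean $\lambda$. If
$\E F\to\infty$, then $(F-\E F)/\sqrt{\E F}\to\N$.
\end{corollary}
\begin{proof}
Constants depend only on $m$ and $r$. We have $Q_p\le1$, so by
Theorem~\ref{thm:SR} we may assume that $\eps$ is below a small constant.

We return to the proof of Lemma~\ref{lem:patterns}, for $k\le r$. In the bound
for $\|u_k\|_{\loc}$, the sum over $A_1$ is now at most $\eps$. Tuples whose
sets are not all equal contribute at most $C\eps R_p$ to $\|u_k\|_{\tot}$,
because the first set $A_j$ different from $A_1$ has $0<|B_j|<m$. The tuple
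$(A,\dots,A)$ contributes $1/k!$ to $u_{k,A}$.

Fix $|t|\le1$. By Proposition~\ref{prop:polymer}, the function
$\ell(\zeta)=\log\Xi(\zeta u(t))$ is holomorphic for $|\zeta|<1/(C\eps)$, with
$|\ell(\zeta)|\le CR_p|\zeta|$. Cauchy's inequality gives
$\ell(1)=\ell'(0)+O(\eps R_p)$. The same proposition at $u=0$ gives
$\E X_S\le4^{|S|}p^S$, so that
\[
\ell'(0)=\sum_Su_S(t)\,\E X_S=\E F\,\sum_{k=1}^r\frac{t^k}{k!}+O(\eps R_p).
\]
These estimates are uniform in $|t|\le1$. Extracting the coefficient of $t^r$
and using \eqref{eq:trunc} proves the inequality. The two limit theorems follow
by the method of moments.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Determinantal point processes}
A determinantal measure on $I$ with kernel $\mathsf K$ has
$Z(z)=\det(\mathrm{Id}+\operatorname{diag}(z)\mathsf K)$. So it is
$\min(1,\|\mathsf K\|^{-1})$-zero-free, where $\|\mathsf K\|$ is the operator
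norm, and Section~\ref{sec:zerofree} applies even if $\mathsf K$ is not
Hermitian. If $\mathsf K$ is Hermitian, the measure is strongly Rayleigh
\cite[Proposition 3.5]{BBL}. This leads to the following statement in the
continuum.

\begin{theorem}\label{thm:DPP}
Let $\xi$ be a determinantal process on a locally compact Polish space $E$, with
a Hermitian locally trace class kernel $0\le\mathsf K\le\mathrm{Id}$ and
intensity measure $\lambda$. Let $c$ be a bounded, symmetric, measurable
function on $E^m$ with compact support, and let
$F=\sum_{\{x_1,\dots,x_m\}\subseteq\xi}c(x_1,\dots,x_m)$. Then
Theorem~\ref{thm:SR} holds with
\[
R_p=\frac1{m!}\int|c|\,d\lambda^{\otimes m},\qquad
Q_p=\max_{1\le k\le m}\ \sup_{x\in E^k}\
\frac1{(m-k)!}\int|c(x,y)|\,\lambda^{\otimes(m-k)}(dy).
\]
\end{theorem}
\begin{proof}
We may assume that $E$ is compact. Each moment of $F$ is a finite sum of
integrals of products of values of $c$ against correlation measures. By
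Hadamard's inequality, these measures are dominated by powers of $\lambda$. The
moments are therefore continuous under bounded
$\lambda^{\otimes m}$-almost everywhere convergence of $c$. Averaging $c$ over
the products of cells of a finite partition $E_1,\dots,E_n$ of $E$ increases
neither $R_p$ nor $Q_p$. By martingale convergence, we may thus assume that $c$
is constant on these products. Then $F$ is a function of the counts $\xi(E_j)$.

Choose an orthonormal basis of the underlying $L^2$ space in which each vector
is supported in a single cell. The matrix of $\mathsf K$ in this basis defines a
determinantal vector $X$ on a countable set. Its cell counts have the same law
as those of $\xi$, since both have the generating function
$\det(\mathrm{Id}+\sum_j(z_j-1)\one_{E_j}\mathsf K)$. In particular, its
marginals in the $j$-th cell add up to $\lambda(E_j)$. So $F$ has the law of a
polynomial in $X$ whose parameters \eqref{eq:RQp} are at most those of the
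statement.

We apply Theorem~\ref{thm:SR} to finite subsets of the basis and pass to the
limit. This is justified by dominated convergence, because the total number of
points has moments of all orders.
\end{proof}

For example, let $\xi$ be a process on $\RR^d$ with bounded intensity. Count the
copies of a fixed connected graph in the geometric graph of fixed radius built
on $\xi$, inside a window of volume $n$. Then $R_p=O(n)$ and $Q_p=O(1)$. The
count is asymptotically normal as soon as its variance is at least a positive
power of $n$, however slowly the kernel decays.

\subsection{Random graphs}
Consider a random graph on $n$ vertices whose edge indicators are strongly
Rayleigh, with marginals at most $p$. Examples are $G(n,M)$ and the weighted
spanning tree of any connected graph \cite{BBL}. Let $F$ count the copies of a
fixed graph $H$ with no isolated vertex, and let
$\Phi_H=\min n^{v_J}p^{e_J}$, the minimum being over the subgraphs $J$ of $H$
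with at least one edge.

A given copy of $J$ lies in $O(n^{v_H-v_J})$ copies of $H$. Hence
$R_p\le n^{v_H}p^{e_H}$ and $Q_p=O(n^{v_H}p^{e_H}/\Phi_H)$, and
Theorem~\ref{thm:SR} gives
\[
|\ka_r(F)|\le C_H^{\,r}\,(r!)^{e_H}\,
\frac{(n^{v_H}p^{e_H})^r}{\Phi_H^{\,r-1}} .
\]
For fixed $r$, this is the order of the classical estimate for $G(n,p)$.

Now take $G(n,M)$ with edge density bounded away from $0$ and $1$, and suppose
that $H$ contains a path with two edges. Then $\sigma^2\ge cn^{2v_H-3}$ by
\cite[Section 7.3]{Feray}, while $Q=O(n^{v_H-2})$. The second bound of
Corollary~\ref{cor:BE} gives $\dK(\widetilde F,\N)=O(n^{-1/2}\log n)$.

\subsection{Symmetric exclusion processes}
Consider the exclusion process on a finite set $I$ with arbitrary symmetric jump
rates. At each site, particles may also be created and removed at arbitrary
rates.

The jumps preserve the strong Rayleigh property \cite[Theorem 5.2]{BBL}. So do
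the reservoirs; see also \cite{Wagner}. Indeed, running the reservoir at $i$ for
some time replaces $g$ by
\[
(1-b+bz_i)\;g\Big(\dots,\frac{1-a+az_i}{1-b+bz_i},\dots\Big)
\qquad\text{with }0\le b<a\le1,
\]
and this M\"obius map preserves the upper half-plane. Start from a deterministic
or product state. By Trotter's formula and Hurwitz's theorem, the law at each
time is strongly Rayleigh, and so is its limit as time tends to infinity.

Corollary~\ref{cor:BE} and Theorem~\ref{thm:SR} therefore apply, with constants
independent of the graph, the rates and the time. In particular, a local
statistic with variance of order $|I|$ is within Kolmogorov distance
$O(|I|^{-1/2})$ of a normal law. This covers the steady state on a segment
studied in \cite[Section 9]{Feray}, and uses no formula for its correlations.

\subsection{Markov chains}
Let $(M_t)_{0\le t\le n}$ be an irreducible aperiodic chain on a finite set,
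with transition matrix $P$, stationary law $\pi$ and any initial law $\pi_0$.

\begin{proposition}
The indicators of the events $\{M_t=s\}$ form a $\rho$-zero-free vector, where
$\rho$ depends only on $P$.
\end{proposition}
\begin{proof}
Choose $\ell$ such that $\|vP^\ell\|_1\le\|v\|_1/8$ for all complex row vectors
$v$ with sum $0$. Choose $\rho$ such that $(1+\rho)^\ell\le13/12$. We have
$Z(z)=\pi_0D_0PD_1P\cdots D_nP\,\one$, where $D_t$ is diagonal with entries
$1+z_{t,s}$. Appending factors $P$, we may assume that $\ell$ divides $n+1$.

Let $T$ be a product of $\ell$ consecutive factors $D_tP$. Let $\nu$ be a
complex row vector with $\nu\one=1$ and $\|\nu-\pi\|_1\le2$. Then
$\|\nu T-\pi\|_1\le\frac28+\frac3{12}=\frac12$. So $|\nu T\one-1|\le\frac12$,
and $\nu T/(\nu T\one)$ satisfies the same two conditions as $\nu$. Starting
from $\nu=\pi_0$ and iterating, we get $Z(z)\ne0$.
\end{proof}

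Let $F$ count the occurrences of a fixed pattern of $d$ words, separated by
arbitrary gaps, in the text produced by the stationary chain. Then $R=O(n^d)$
and $Q=O(n^{d-1})$. Its asymptotic normality is proved in
\cite[Section 10.3]{Feray}. In the non-degenerate case, where $\sigma^2$ has
order $n^{2d-1}$, Corollary~\ref{cor:BE} adds the rate
$\dK(\widetilde F,\N)=O(n^{-1/2})$. It also gives \eqref{eq:Cramer} with
$\Delta_*$ of order $\sqrt n$.

\subsection{Ising and monomer--dimer models}
Take a ferromagnetic Ising model on any finite graph, at any temperature, with
external fields $h_i\ge h>0$. Let $X_i$ indicate a minus spin. By the Lee--Yang
theorem \cite{LY}, $Z(z)\ne0$ when all $|1+z_i|<e^{2h}$. So $X$ is
$\min(1,e^{2h}-1)$-zero-free, and Corollary~\ref{cor:BE} applies to all
polynomials in the spins. For comparison, the weighted dependency graphs of
Dousse and F\'eray \cite{DF} are constructed on $\mathbb Z^d$ in perturbative
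regimes.

Similarly, let $X_i$ indicate that the vertex $i$ is uncovered by a random
matching, in any graph with nonnegative edge weights. By the Heilmann--Lieb
theorem \cite{HL}, $Z(z)\neq0$ when all $\Re(1+z_i)>0$. So $X$ is $1$-zero-free,
with no restriction on the degrees or the weights.

\end{document}
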